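\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=2.3cm,top=2.1cm,right=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Weak porosity and $A_1$ distance weights]{A short proof of the weak porosity characterization of $A_1$ distance weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Mudarra identifies the subsets $E$ of a metric space with doubling measure for which $\dist(\cdot,E)^{-\alpha}$ is a Muckenhoupt $A_1$ weight for some $\alpha>0$: they are the weakly porous sets whose maximal hole function is doubling. We give a short, self-contained proof with explicit constants. Earlier proofs rely on systems of dyadic cubes, or on a change of the distance followed by a Whitney covering. We replace these tools with one application of Tonelli's theorem and a sum over the dilates of a ball.
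\end{abstract}

\maketitle

\section{Introduction and main results}

Powers of distance functions are among the basic examples of Muckenhoupt weights, and they are useful in the study of Hardy--Sobolev inequalities; see \cite{DILTV19,KLVbook}. This raises the question of which sets $E$ satisfy $\dist(\cdot,E)^{-\alpha}\in A_1$ for some $\alpha>0$. The answer, a condition called \textit{weak porosity}, was found by Vasin \cite{V03} on the circle and by Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV24} in $\R^n$. Mudarra \cite{M23} then settled the problem in complete metric spaces with a doubling measure, and Aimar, G\'omez and G\'omez Vargas \cite{AGG24} extended his result to quasi-metric spaces by a different method. Pasquariello and Uriarte-Tuero \cite{PU25} reproved the Euclidean theorem by means of medians and sparse domination. For $A_p$ analogues in $\R^n$, see \cite{GV26,PU25}.

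\smallskip

Throughout, $(X,d)$ is a metric space, not necessarily complete, and $\mu$ is a Borel measure on $X$ such that
\begin{equation}\label{eq:doubling}
0<\mu(2B)\leq C_\mu\,\mu(B)<\infty \quad\text{for every ball } B.
\end{equation}
Balls are open and come with a fixed center and radius, and $\lambda B=B(x,\lambda R)$ when $B=B(x,R)$. We use the definitions of \cite{M23}. The \textit{maximal $E$-free hole} of $B=B(x,R)$ is
$$
h_E(B):=\sup\lbrace r\in(0,2R] \, : \, B(y,r)\subset B\setminus E \text{ for some } y\in X\rbrace,
$$
with $\sup\emptyset=0$. The function $h_E$ is \textit{doubling}, with constant $C_h\geq1$, if $h_E(2B)\leq C_h\,h_E(B)$ for all balls $B$. The set $E$ is \textit{weakly porous}, with constants $c,\delta\in(0,1)$, if for each ball $B=B(x,R)$ one can find finitely many pairwise disjoint balls $B_i=B(x_i,r_i)\subset B\setminus E$ such that
\begin{equation}\label{eq:wp}
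\delta h_E(B)\leq r_i\leq 2R \quad\text{for all } i, \qquad \sum_i\mu(B_i)\geq c\,\mu(B).
\end{equation}
Our purpose is to give a short proof of \cite[Theorem 1.1]{M23}, in the following quantitative form.

\begin{theorem}\label{thm:main}
For every set $E\subset X$, the following are equivalent:
\begin{enumerate}[label=\normalfont{(\Alph*)}]
\item\label{A} $E$ is weakly porous and $h_E$ is doubling.
\item\label{B} $\dist(\cdot,E)^{-\alpha}\in A_1(X)$ for some $\alpha>0$.
\end{enumerate}
Moreover, suppose that \ref{A} holds with constants $c,\delta,C_h$, and put
\begin{equation}\label{eq:constants}
\gamma:=\frac{\delta}{2C_h^4}, \qquad \theta:=1-\frac{c}{2C_\mu^4}.
\end{equation}
Then \ref{B} holds for every $\alpha>0$ with $\gamma^\alpha>\theta$, and the $A_1$ constant is at most $1+2/(\gamma^\alpha-\theta)$.
\end{theorem}

We also recover \cite[Theorem 1.3]{M23}. It concerns spaces with the following \textit{annular decay property}: for each $\eta>0$ there is $\varepsilon\in(0,1)$ such that
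\begin{equation}\label{eq:annular}
\mu\big(B\setminus(1-\varepsilon)B\big)<\eta\,\mu(B)\quad\text{for every ball } B.
\end{equation}

\begin{theorem}\label{thm:annular}
If $(X,d,\mu)$ has the annular decay property, then a set $E\subset X$ is weakly porous if and only if $\dist(\cdot,E)^{-\alpha}\in A_1(X)$ for some $\alpha>0$.
\end{theorem}

The main implication is \ref{A}$\implies$\ref{B}. To prove it, one applies weak porosity at smaller and smaller scales inside a ball $B$. The obstacle is that a small ball centered in $B$ may have almost all of its measure outside $B$. The two earlier proofs in this generality remove the obstacle by replacing $B$ with a better set. In \cite{M23}, balls are replaced with the dyadic cubes of \cite{C90,HK12}. This requires an estimate for the boundary layers of the cubes, dyadic versions of both hypotheses, and a stopping-time decomposition. The proof in \cite{AGG24} is the simplest earlier one that we know, and the closest to ours. It passes to the quasi-distance of Mac\'ias and Segovia \cite{MS81}, whose balls are themselves spaces of homogeneous type, shows that the hypotheses and the conclusion survive this change, and then applies a Whitney covering lemma. The change of distance is made even when $d$ is a metric, which is the only case we consider.

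\smallskip

We keep the original balls and allow the small ones to leave $B$. Write $E_t=\lbrace x : \dist(x,E)<t\rbrace$. An exchange of two integrals gives
$$
\mu(B\cap E_t)\lesssim\mu\big(2B\cap(E_t\setminus E_{\gamma t})\big)\quad\text{whenever } B\not\subset E_t.
$$
This cannot be iterated as it stands, because the ball has doubled. However, the condition $B\not\subset E_t$ is inherited by all the dilates $2^jB$. If we add up the estimates for these dilates with geometric weights, the doubling of the ball becomes a shift of the summation index. The result is $\nu(E_{\gamma t})\leq\theta\,\nu(E_t)$ for a single finite measure $\nu$, and the $A_1$-estimate follows by summing a geometric series. This implication uses no covering lemma, maximal function or differentiation theorem.

\smallskip

The individual devices have precedents. Power decay of the measure of $E_t$ is a classical theme for porous sets; see \cite{JJKRRS10} and the references there. Whitney-type balls were brought to the present problem in \cite{AGG24}, and the reading of weak porosity as a condition on the level sets of the distance function appears in \cite{PU25}. Our use of Tonelli's theorem is the familiar argument for the $L^1$-boundedness of averaging operators. The absorption step is a form of Widman's hole filling \cite{W71}, and weighted sums over all dilates of a ball occur in non-local Gehring lemmas \cite{ABES17}. Our proof of \ref{B}$\implies$\ref{A} is a condensed variant of the one in \cite[Section 4]{AGG24}, and Theorem \ref{thm:annular} is deduced with the idea of \cite[Section 7]{M23}. No result from these papers is used in the proofs.

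\smallskip

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:necessity} proves \ref{B}$\implies$\ref{A}. The key inequality is established in Section \ref{sec:key}. Theorems \ref{thm:main} and \ref{thm:annular} are proved in Sections \ref{sec:main} and \ref{sec:annular}.

\section{Preliminary concepts}\label{sec:prelim}

\begin{definition}
A nonnegative, locally integrable function $w$ belongs to $A_1(X)$ if, for some $C\geq0$ and all balls $B$,
$$
\frac1{\mu(B)}\int_B w\ud\mu\leq C\essinf_B w.
$$
The least such $C$ is the $A_1$ constant $[w]_{A_1}$.
\end{definition}

If $E=\emptyset$, then $\dist(\cdot,E)^{-\alpha}\equiv0$ and $R\leq h_E(B(x,R))\leq2R$, so both theorems are trivial. From now on $E\neq\emptyset$, and we write
$$
\rho(x):=\dist(x,E),\qquad E_t:=\lbrace x\in X \, : \, \rho(x)<t\rbrace\quad\text{for } t>0.
$$
The function $\rho$ is $1$-Lipschitz, so the sets $E_t$ are open. Note that $h_E(B(x,R))$ is nondecreasing in $R$. Also, if $B_i$ are the balls in \eqref{eq:wp}, then $\rho\geq r_i/2$ on $\frac12B_i$. By \eqref{eq:doubling}, weak porosity therefore implies
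\begin{equation}\label{eq:levelset}
\mu\big(\lbrace y\in B \, : \, \rho(y)\geq\tfrac\delta2 h_E(B)\rbrace\big)\geq\frac{c}{C_\mu}\,\mu(B)
\quad\text{and}\quad h_E(B)>0
\end{equation}
for every ball $B$. Finally, we recall a standard consequence of \eqref{eq:doubling}.

\begin{lemma}\label{lem:net}
Let $F$ be a nonempty subset of a ball $B(x,R)$, and let $s>0$. There are finitely many pairwise disjoint balls $B(y_i,s)$ with $y_i\in F$ and $F\subset\bigcup_iB(y_i,2s)$.
\end{lemma}

\begin{proof}
Take $m\in\mathbb N$ with $2^ms\geq2R$. Every ball $B(y,s)$ with $y\in F$ lies in $B(x,R+s)$ and has measure at least $C_\mu^{-m}\mu(B(x,R))$. Hence the disjoint families of such balls have bounded cardinality, and one of largest cardinality has the required property.
\end{proof}

In particular, $X$ is separable, so open subsets of $X\times X$ belong to the product $\sigma$-algebra. Since $\mu$ is $\sigma$-finite, Tonelli's theorem is available.

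\section{Consequences of the $A_1$-condition}\label{sec:necessity}

Both parts of \ref{A} come from a single application of Chebyshev's inequality.

\begin{lemma}\label{lem:necessity}
If $w=\rho^{-\alpha}\in A_1(X)$ for some $\alpha>0$, then $E$ is weakly porous and $h_E$ is doubling.
\end{lemma}

\begin{proof}
Since $w$ is finite almost everywhere, every ball $B$ contains a point where $\rho>0$, and so $h_E(B)>0$. For $0<r<h_E(B)$, the open set $\lbrace y\in B : \rho(y)>r\rbrace$ is nonempty, and thus has positive measure. It follows that
\begin{equation}\label{eq:essinf}
\essinf_B w\leq h_E(B)^{-\alpha}\quad\text{for every ball } B.
\end{equation}
Choose $\delta\in(0,1/8]$ with $\delta^\alpha[w]_{A_1}C_\mu^2\leq1/2$. Given $B=B(x,R)$, let $s:=\delta h_E(2B)$, so that $0<s\leq R/2$. By Chebyshev's inequality and \eqref{eq:essinf} for $2B$,
$$
\mu(2B\cap E_s)\leq s^\alpha\int_{2B}w\ud\mu\leq\delta^\alpha[w]_{A_1}\,\mu(2B)\leq\tfrac12\,\mu(\tfrac12B).
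$$
Hence the set $F:=\frac12B\setminus E_s$ satisfies $\mu(F)\geq\frac12\mu(\frac12B)\geq\mu(B)/(2C_\mu)$, and $B(y,s)\subset B\setminus E$ for every $y\in F$. As $F\neq\emptyset$, we get $h_E(B)\geq s=\delta h_E(2B)$, so $h_E$ is doubling.

The disjoint balls $B(y_i,s)$ given by Lemma \ref{lem:net} for $F$ lie in $B\setminus E$, their radius satisfies $\delta h_E(B)\leq s\leq2R$, and
$$
\sum_i\mu(B(y_i,s))\geq\frac1{C_\mu}\sum_i\mu(B(y_i,2s))\geq\frac{\mu(F)}{C_\mu}\geq\frac{\mu(B)}{2C_\mu^2}.
$$
Thus $E$ is weakly porous.
\end{proof}

\section{Neighborhoods of $E$ and a key inequality}\label{sec:key}

In this section we assume \ref{A}, and $\gamma\in(0,1/2)$ is the number in \eqref{eq:constants}. We first merge the two hypotheses into one statement about the sets $E_t$.

\begin{lemma}\label{lem:portion}
If $t>0$ and $B$ is a ball with $4B\not\subset E_t$, then $\mu(B\setminus E_{\gamma t})\geq (c/C_\mu)\,\mu(B)$.
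\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$, and pick $p\in4B$ with $\rho(p)\geq t$. If $t\geq10R$, then $\rho\geq t-5R\geq\gamma t$ on all of $B$, and we are done. If $t<10R$, then $B(p,t)\subset16B\setminus E$, and so $t\leq h_E(16B)\leq C_h^4\,h_E(B)$. This says that $\gamma t\leq\frac\delta2h_E(B)$, and \eqref{eq:levelset} applies.
\end{proof}

Next, we average this estimate over balls whose radius is half the distance from the center to $X\setminus E_t$.

\begin{lemma}\label{lem:key}
If $t>0$ and $B$ is a ball with $B\not\subset E_t$, then
$$
\mu(B\cap E_t)\leq\frac{C_\mu^3}{c}\,\mu\big(2B\cap(E_t\setminus E_{\gamma t})\big).
$$
\end{lemma}

\begin{proof}
Let $R$ be the radius of $B$, and put
$$
G:=2B\cap(E_t\setminus E_{\gamma t}),\qquad r(x):=\dist(x,X\setminus E_t).
$$
The function $r$ is $1$-Lipschitz and positive on $E_t$. Since $B\not\subset E_t$, we have $r<2R$ on $B$.

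Fix $x\in B\cap E_t$ and let $B_x:=B(x,r(x)/2)$. Then $B_x\subset2B\cap E_t$ and $4B_x\not\subset E_t$. Therefore Lemma \ref{lem:portion} gives $\mu(B_x\cap G)\geq(c/C_\mu)\,\mu(B_x)$.

For $y\in E_t$, write $D_y:=B(y,r(y))$. If $y\in B_x$, then $\frac12r(x)<r(y)<\frac32r(x)$. This implies $x\in D_y\subset4B_x$, and in particular $\mu(D_y)\leq C_\mu^2\,\mu(B_x)$. Consequently,
$$
\frac{c}{C_\mu}\leq\int_{B_x\cap G}\frac{\mathrm d\mu(y)}{\mu(B_x)}\leq C_\mu^2\int_G\frac{\chi_{D_y}(x)}{\mu(D_y)}\ud\mu(y).
$$
The last integrand is jointly measurable in $(x,y)$, because the set $\lbrace(x,y) : d(x,y)<r(y)\rbrace$ is open and $\mu(D_y)$ is the measure of its section at $y$. Integrating over $x\in B\cap E_t$ and using Tonelli's theorem, we obtain
\[
\frac{c}{C_\mu}\,\mu(B\cap E_t)\leq C_\mu^2\int_G\frac{\mu(D_y\cap B\cap E_t)}{\mu(D_y)}\ud\mu(y)\leq C_\mu^2\,\mu(G).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

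The implication \ref{B}$\implies$\ref{A} is Lemma \ref{lem:necessity}. Assume \ref{A}, and let $\gamma,\theta\in(0,1)$ be as in \eqref{eq:constants}. Let $\alpha>0$ satisfy $\gamma^\alpha>\theta$, as all small $\alpha>0$ do. Fix a ball $B$ and a point $z\in B$ with $\rho(z)>0$; such points exist by \eqref{eq:levelset}.

\subsection{Summing over the dilates of $B$}
For Borel sets $S\subset X$, define
$$
\nu(S):=\sum_{j=0}^\infty(2C_\mu)^{-j}\,\mu(2^jB\cap S).
$$
By \eqref{eq:doubling}, $\nu$ is a finite measure with $\mu(B\cap S)\leq\nu(S)\leq2\mu(B)$.

Let $0<t\leq\rho(z)$. Every ball $2^jB$ contains the point $z\notin E_t$, so Lemma \ref{lem:key} applies to each of them. Summing and shifting the index, we get
$$
\nu(E_t)\leq\frac{C_\mu^3}{c}\sum_{j=0}^\infty(2C_\mu)^{-j}\,\mu\big(2^{j+1}B\cap(E_t\setminus E_{\gamma t})\big)
\leq\frac{2C_\mu^4}{c}\,\big(\nu(E_t)-\nu(E_{\gamma t})\big).
$$
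In other words, $\nu(E_{\gamma t})\leq\theta\,\nu(E_t)$. With $t_k:=\gamma^k\rho(z)$, this yields
\begin{equation}\label{eq:decay}
\mu(B\cap E_{t_k})\leq\nu(E_{t_k})\leq2\theta^k\mu(B),\qquad k=0,1,2,\ldots
\end{equation}

\subsection{The $A_1$-estimate}
Letting $k\to\infty$ in \eqref{eq:decay} shows that $\rho>0$ almost everywhere in $B$. Since $\rho\geq t_0$ outside $E_{t_0}$ and $\rho\geq t_{k+1}$ on $E_{t_k}\setminus E_{t_{k+1}}$, we have
\begin{align*}
\frac1{\mu(B)}\int_B\rho^{-\alpha}\ud\mu
&\leq t_0^{-\alpha}+\sum_{k=0}^\infty t_{k+1}^{-\alpha}\,\frac{\mu(B\cap E_{t_k})}{\mu(B)}\\
&\leq\Big(1+2\sum_{k=0}^\infty\gamma^{-(k+1)\alpha}\theta^k\Big)\rho(z)^{-\alpha}
=\Big(1+\frac{2}{\gamma^\alpha-\theta}\Big)\rho(z)^{-\alpha}.
\end{align*}
In particular, $\rho^{-\alpha}$ is integrable over $B$. The estimate holds for every $z\in B$ with $\rho(z)>0$, hence for almost every $z\in B$. Taking the essential infimum over $z$ proves \ref{B} with the stated constant. \qed

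\section{Proof of Theorem \ref{thm:annular}}\label{sec:annular}

By Theorem \ref{thm:main}, it suffices to show that $h_E$ is doubling when $E$ is weakly porous, say with constants $c,\delta$. Let $\varepsilon$ correspond to $\eta=c/C_\mu$ in \eqref{eq:annular}, and put $\lambda:=1-\varepsilon/2$ and $\sigma:=\min\lbrace\delta/2,\varepsilon/4\rbrace$.

Given $B=B(x,R)$, the set in \eqref{eq:levelset} is too large to fit in $B\setminus(1-\varepsilon)B$. Thus there is $y\in(1-\varepsilon)B$ with $\rho(y)\geq\frac\delta2h_E(B)$. The radius $s:=\sigma h_E(B)>0$ satisfies $s\leq\rho(y)$ and $s\leq\varepsilon R/2\leq\lambda R$, so $B(y,s)\subset\lambda B\setminus E$. Hence $h_E(\lambda B)\geq\sigma h_E(B)$ for every ball $B$. Choosing $n\in\mathbb N$ with $\lambda^n\leq1/2$ and iterating, we conclude that
$$
h_E(B)\geq h_E(2\lambda^nB)\geq\sigma^n\,h_E(2B)
$$
for every ball $B$. \qed

\end{document}
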